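\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\calH{\mathscr{H}}
\def\calL{\mathscr{L}}
\def\Diff{\mathrm{Diff}}
\def\wBDiff{\widetilde{B\Diff}}
\def\bC{\overline{C}}
\def\rH{\widetilde{H}}
\def\even{\mathrm{even}}
\def\Int{\mathrm{Int}\,}
\def\sgn{\mathrm{sgn}}
\def\Vol{\mathrm{Vol}}

\title[A short proof of Watanabe's theorem]{A short proof of Watanabe's theorem on the rational homotopy groups of $\Diff(D^{d},\partial)$ for even $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Watanabe's theorem that, for every even $d\geq 4$, Kontsevich's characteristic classes map $\pi_{(d-3)k}(B\Diff(D^d,\partial))\otimes\R$ onto the space of trivalent graphs with $2k$ vertices. The surgery at a vertex is defined by moving a ball along a commutator of loops. The normalization of the propagator, which is the longest part of the existing proof by differential forms, is replaced by the observation that an obstruction defined by pairs of points vanishes for a Brunnian surgery with three leaves. Beyond the definition of Kontsevich's classes, we use only standard topology.
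\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

Our purpose is to give a short proof of the following theorem. The space $\calA_k^\even$ of trivalent graphs and the map $Z_k$ are recalled in \S\ref{s:kon}.

\begin{Thm}[Watanabe \cite{Wa18,Wa21}]\label{thm:main}
For every even $d\geq 4$ and every $k\geq 1$, the map
\[ Z_k\colon \pi_{(d-3)k}(B\Diff(D^d,\partial))\otimes\R\to \calA_k^\even\otimes\R \]
given by Kontsevich's characteristic classes is surjective.
\end{Thm}

\begin{Rem}
Since $\calA_2^\even\cong\Q$, the case $d=4$, $k=2$ disproves the 4-dimensional Smale conjecture. No step below treats $d=4$ separately.
\end{Rem}

Watanabe's first proof, for $d=4$, uses parametrized Morse theory \cite{Wa18}. His second proof \cite{Wa21} uses differential forms, as does his work in odd dimensions \cite{Wa09,Wa22}. Botvinnik and Watanabe \cite{BW} have recently extended the construction to graphs of higher valence in large dimensions, and announce that the resulting classes are detected by the same method.

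We keep the plan of \cite{Wa21}. The bundles are obtained by surgery on Y-graphs with leaves of dimensions $1$ and $d-2$, linked according to a trivalent graph. This is Watanabe's version of the clasper surgery of Goussarov and Habiro \cite{Gou,Hab}. The strategy for evaluating $Z_k$ is due to Kuperberg and Thurston \cite{KT}, and was carried out in detail for 3-manifolds by Lescop \cite{Les}. One extends propagators piece by piece so that they depend locally on the surgeries, takes an alternating sum, and is left with triple products in closed manifolds. The description of Borromean links by commutators or Whitehead products is classical. For families it appears in \cite[\S5]{Wa21}, \cite{Kos} and \cite{BW}.

\subsection{Contents of the paper}

In \S\ref{s:kon} we recall the definition of $Z_k$. In \S\ref{s:surgery} we associate a bundle to a graph, and in \S\ref{s:computation} we compute its invariant. Two propositions are assumed along the way. Proposition~\ref{prop:Y}, on the surgery at one vertex, is proved in \S\ref{s:Y}. Proposition~\ref{prop:local}, on propagators, is proved in \S\ref{s:local}.

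\subsection{What is different from the proof in \cite{Wa21}}

\begin{enumerate}
\item[(i)] In \cite[\S\S6--7]{Wa21}, the propagator is put in a normal form by an induction on the handlebodies. It is then extended over the diagonal pieces by constructing explicit cycles in their configuration spaces and integrating over them. We need neither the normal form nor the cycles. For one surgery, the obstruction to locality involves two points and so sees at most two of the three leaves. It vanishes because the surgery becomes trivial when any one leaf is capped off (\S\ref{ss:one}). For two surgeries, the K\"unneth formula suffices (\S\ref{ss:two}). This is the main simplification.

\item[(ii)] In \cite[\S\S3, 5]{Wa21}, the surgeries are defined by families of framed string links, several models of which have to be compared, and the vertical framing is taken from \cite{Wa22}. Here one formula defines both types of surgery. The gluing map has triangular Jacobian, so the framing comes from a convex set of choices.

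\item[(iii)] The passage from a product of spheres to a sphere, done in \cite{Wa21} by a bordism argument from \cite{Wa22}, is done here by the homotopy extension property.
\end{enumerate}
No result of \cite{Wa09,Wa18,Wa21,Wa22,KT,Les} is used. We quote Kontsevich's theorem that his classes are well defined (Theorem~\ref{thm:kon}), which is needed to state Theorem~\ref{thm:main}.

\subsection{Notations and conventions}\label{ss:notations}

\begin{enumerate}
\item[(a)] The integer $d\geq 4$ is even, $S^d=\R^d\cup\{\infty\}$, and $D^d\subset\R^d$ is a round ball large enough to contain all our constructions.
\item[(b)] Homology and cohomology have real coefficients. Relative cohomology is computed by forms whose pullbacks to the subspace vanish.
\item[(c)] Manifolds are smooth and may have corners. The total space of a bundle is oriented by the base followed by the fiber.
\item[(d)] A form on a union of manifolds glued along faces is a collection of smooth forms with equal pullbacks to the common faces. As usual, such forms compute the cohomology ring, and integration gives the evaluation on cycles.
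\item[(e)] Pullbacks by obvious projections are omitted from the notation.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kontsevich's characteristic class}\label{s:kon}

The material of this section is standard.

\subsection{Trivalent graphs}

Let $\calL_k$ be the set of connected trivalent graphs without loops or multiple edges, with vertices numbered $1,\ldots,2k$ and edges numbered $1,\ldots,3k$, up to isomorphisms preserving the numbers. For an isomorphism $f\colon\Gamma'\to\Gamma$ of the underlying graphs, let $\sgn(f)$ be the sign of the induced permutation of the edge numbers. The space $\calA_k^\even$ is the quotient of $\Q\calL_k$ by the IHX relation and the relations
\begin{equation}\label{eq:sign}
 [\Gamma']=\sgn(f)[\Gamma].
\end{equation}
We will not need the form of the IHX relation. Since $\calL_1$ is empty, we assume $k\geq 2$. We put $n=2k$.

\subsection{Framed disk bundles}

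A \emph{framed disk bundle} over a compact manifold $B$ is a smooth $D^d$-bundle with structure group $\Diff(D^d,\partial)$, with a framing of its vertical tangent bundle that is Euclidean near the boundary. We always attach $B\times(\R^d-D^d)$ to it, and write $E\to B$ for the result. Two such bundles are \emph{concordant} if they are the ends of one over $B\times[0,1]$. Concordance classes correspond to homotopy classes of maps to a space $\wBDiff(D^d,\partial)$, which we base at the Euclidean disk. There is a fiber sequence
\[ \Omega^dSO_d\to \wBDiff(D^d,\partial)\to B\Diff(D^d,\partial). \]
Since $\pi_i(SO_d)$ is finite for $i\geq 2d-4$, it gives an isomorphism
\begin{equation}\label{eq:forget}
 \pi_{(d-3)k}(\wBDiff(D^d,\partial))\otimes\R\cong \pi_{(d-3)k}(B\Diff(D^d,\partial))\otimes\R.
\end{equation}

\subsection{Propagator}

Let $\bC_r$ be the Fulton--MacPherson--Axelrod--Singer compactification of the space of $r$ distinct ordered points in $\R^d=S^d-\{\infty\}$; see \cite{AS,BT}. It is a compact manifold with corners, and a framed disk bundle $E$ has an associated $\bC_r$-bundle $E\bC_r\to B$. The space $\bC_1$ is $\R^d$ with a sphere added at infinity. The space $\bC_2$ is obtained from $S^d\times S^d$ by blowing up $(\infty,\infty)$, and then $\{\infty\}\times S^d$, $S^d\times\{\infty\}$ and the diagonal.

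The Gauss map $(x_1,x_2)\mapsto (x_2-x_1)/|x_2-x_1|$ extends smoothly to $\bC_2$. Let $\omega_0$ be the pullback by this map of the rotation invariant form $\Vol$ of total volume one on $S^{d-1}$. On the fiberwise boundary $\partial^vE\bC_2$ there is a map $p$ to $S^{d-1}$, given by the Gauss map on the faces at infinity and by the framing on the diagonal face. If one point is on the sphere at infinity and the other is finite, then $p$ does not depend on the finite point.

A \emph{propagator} for $E$ is a closed $(d-1)$-form on $E\bC_2$ that restricts to $p^*\Vol$ on $\partial^vE\bC_2$. For example, $\omega_0$ is a propagator for the product bundle.

\begin{Lem}\label{lem:propagator}
Every framed disk bundle has a propagator. The difference of two propagators is $d\mu$ for a form $\mu$ vanishing on $\partial^vE\bC_2$.
\end{Lem}
\begin{proof}
By duality, $H^j(\bC_2,\partial\bC_2)\cong H_{2d-j}(S^{d-1})=0$ for $j\leq d$. By the Serre spectral sequence, $H^j(E\bC_2,\partial^vE\bC_2)=0$ for $j\leq d$. The cases $j=d$ and $j=d-1$ give the two assertions.
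\end{proof}

As $d$ is even, the antipodal map preserves $\Vol$. Averaging a propagator over the exchange of the two points therefore gives an invariant propagator, which we call \emph{symmetric}. The form $\omega_0$ is symmetric.

\subsection{Configuration space integrals}

Let $\omega$ be a symmetric propagator and let $\Gamma\in\calL_k$. For each edge $ab$ of $\Gamma$, pull back $\omega$ by the map $E\bC_n\to E\bC_2$ that retains the points numbered $a$ and $b$. Let $\omega(\Gamma)$ be the product of these forms, in the order of the edges.

\begin{Thm}[Kontsevich \cite{Kon}]\label{thm:kon}
The integral of $\sum_{\Gamma\in\calL_k}\omega(\Gamma)[\Gamma]$ along the fibers of $E\bC_n\to B$ is a closed $(d-3)k$-form with values in $\calA_k^\even\otimes\R$. Its cohomology class is independent of $\omega$ and is a characteristic class of framed disk bundles.
\end{Thm}

When $B$ is closed, oriented and of dimension $(d-3)k$, we obtain a characteristic number
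\begin{equation}\label{eq:Z}
 Z_k(E)=\frac{1}{(2k)!\,(3k)!}\sum_{\Gamma\in\calL_k}\Bigl(\int_{E\bC_n}\omega(\Gamma)\Bigr)[\Gamma].
\end{equation}
Taking $B$ to be a sphere and using (\ref{eq:forget}) defines the linear map of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surgery on Y-graphs}\label{s:surgery}

\subsection{Framed surgeries}

\begin{Def}
Let $V\subset\R^d$ be a compact $d$-dimensional submanifold, let $K$ be a compact manifold, and give $V^0=K\times V$ the Euclidean vertical framing. A \emph{surgery in $V$ over $K$} is a vertically framed bundle $V^1\to K$ of compact $d$-manifolds, together with an identification of neighborhoods of the fiberwise boundaries of $V^1$ and $V^0$ that respects the projections and the framings. Its \emph{result} is the bundle obtained from $K\times\R^d$ by replacing $V^0$ with $V^1$.

A surgery in $V$ is also a surgery in any $U\supset V$. It is \emph{null in $U$} if there is a surgery in $U$ over $K\times[0,1]$ whose ends are the given surgery and the product $K\times U$.
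\end{Def}

Surgeries in disjoint sets can be performed simultaneously. If one of them is null in a set disjoint from the others, it can be omitted without changing the result up to concordance. The fibers of the result need not be standard in general. They are standard if the result is concordant to the product, and the result is then a framed disk bundle.

\subsection{Y-graphs}\label{ss:Y-graph}

Let $O$ be the ball of radius $4$ about the origin of $\R\times\R\times\R^{d-2}$, with coordinates $(s,y,z)$. It contains the Hopf link formed by the circle and the $(d-2)$-sphere
\[ \{(s-1)^2+y^2=4,\ z=0\},\qquad \{(s+1)^2+|z|^2=4,\ y=0\}. \]
We call these two spheres \emph{leaves}. They are joined to $\partial O$ by the segments $[3,4]$ and $[-4,-3]$ of the $s$-axis, which we call their \emph{stems}. Each leaf bounds a flat disk in $O$.

Let $q=1$ (\emph{type I}) or $q=d-2$ (\emph{type II}). Take three copies $O_1,O_2,O_3$ of $O$, and keep in $O_m$ just one leaf $b_m$ with its stem, so that
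\[ (\dim b_1,\dim b_2,\dim b_3)=(1,q,d-2). \]
Place the balls disjointly in $\R^d$ by orientation preserving rigid motions, so that the leaves and stems lie in $\R^{d-1}=\R^{d-1}\times\{0\}$. Join the free ends of the stems by a tripod in $\R^{d-1}$ that otherwise misses the balls. The union $Y$ of the leaves, the stems and the tripod is the \emph{standard Y-graph}. We denote by $D_m$ the flat disk bounded by $b_m$, and we arrange that $D_3$ is centered at the origin.

A \emph{Y-graph} is the image of a standard one, together with its disks, under an orientation preserving diffeomorphism of $\R^d$. Its \emph{parameter space} $K$ is a point for type I and $S^{d-3}$ for type II. In both cases $\dim K=q-1$.

Suppose that $V^1$ is a surgery over $K$ in a neighborhood $V$ that deformation retracts onto $Y$. Let $\beta_1,\beta_2,\beta_3$ be the basis of $\rH^*(V)$ dual to the leaves, which we orient arbitrarily. We form the closed oriented manifold
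\[ M=V^1\cup_{K\times\partial V}(-V^0). \]
Let $R\subset H^*(M)$ consist of the classes whose restriction to $V^0=K\times V$ is pulled back from $\rH^*(V)$. Restriction defines a map $R\to\rH^*(V)$.

\begin{Prop}[Proof in \S\ref{s:Y}]\label{prop:Y}
Let $Y$ be a Y-graph, and let $U_m$ be a compact regular neighborhood of $Y\cup D_m$ for $m=1,2,3$. There are a neighborhood $V\subset U_1\cap U_2\cap U_3$ that deformation retracts onto $Y$, and a surgery in $V$ over $K$, with the following properties.
\begin{enumerate}
\item {\rm(Brunnian property)} The surgery is null in each of $U_1,U_2,U_3$.
\item For type II, its restriction to any point of $K$ is null in $V$.
\item The map $R\to\rH^*(V)$ is onto. For $u_1,u_2,u_3\in R$, the number $\int_Mu_1u_2u_3$ depends only on their images in $\rH^*(V)$. It is $\pm1$ if these images are $\beta_1,\beta_2,\beta_3$.
\end{enumerate}
\end{Prop}

\subsection{The bundle associated to a trivalent graph}\label{ss:bundle}

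Fix $\Gamma\in\calL_k$.

\begin{Lem}\label{lem:link}
There are disjoint Y-graphs $Y_1,\ldots,Y_n$, $k$ of each type, with the leaves of $Y_i$ indexed by the edges of $\Gamma$ at $i$, such that the following hold.
\begin{enumerate}
\item The disk of $Y_i$ indexed by the edge $ij$ misses $Y_l$ for $l\neq i,j$.
\item A circle leaf and a $(d-2)$-dimensional leaf have linking number $\pm1$ if they are indexed by the same edge, and $0$ otherwise.
\end{enumerate}
\end{Lem}
\begin{proof}
Join a new vertex to every vertex of $\Gamma$. All valences are now even, so we may direct the edges along an Euler circuit. After the new vertex is deleted, each vertex has one or two incoming edges. Assign a circle leaf to the head of each edge and a $(d-2)$-dimensional leaf to its tail. Each vertex is then of type I or II. There are $3k$ circles, so there are $k$ vertices of each type.

Choose disjoint translates $O_e$ of $O$, one for each edge $e$. By the disk theorem \cite{Pa}, any two orientation preserving embeddings of a finite disjoint union of $d$-balls in $\R^d$ are ambient isotopic. Hence for each vertex $i$ there is an orientation preserving diffeomorphism of $\R^d$ that identifies $O_1,O_2,O_3$ with the balls of the edges at $i$, according to the assignment of leaves, and takes some balls far from the standard Y-graph onto the other $O_e$. Let $Y_i$ be the image of the standard Y-graph. Its tripod meets the balls $O_e$ only at its three ends. By general position, small isotopies supported outside these balls make the tripods disjoint. Both assertions hold because the two leaves indexed by $e$ form the Hopf link in $O_e$ and their disks lie in $O_e$.
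\end{proof}

We use a superscript $i$ for the objects belonging to $Y_i$. For each leaf $b_\ell^i$, choose a small meridian sphere $a_\ell^i$ that misses $Y_i$ and the disks $D_m^i$, $m\neq\ell$. Choose the regular neighborhoods $U_m^i$ so thin that, with $U^i=U_1^i\cap U_2^i\cap U_3^i$,
\begin{itemize}
\item $U_m^i$ misses $a_\ell^i$ for $\ell\neq m$,
\item the sets $U^1,\ldots,U^n$ are disjoint,
\item if $b_m^i$ is indexed by the edge $ij$, then $U_m^i$ misses $U^l$ for $l\neq i,j$.
\end{itemize}
Proposition~\ref{prop:Y} gives surgeries $V_i^1\to K_i$ in neighborhoods $V_i\subset U^i$, with associated $V_i^0$, $M_i$ and $R_i$. Put
\[ B=K_1\times\cdots\times K_n\cong(S^{d-3})^k. \]
For $J\subset\{1,\ldots,n\}$, let $E_J\to B$ be the result of the surgeries with index in $J$, pulled back to $B$. We write $E^\Gamma=E_{\{1,\ldots,n\}}$.

\begin{Thm}[Proof in \S\ref{ss:sphere} for (1) and in \S\ref{s:computation} for (2)]\label{thm:graph}
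\leavevmode
\begin{enumerate}
\item $E^\Gamma$ is a framed disk bundle. Its classifying map is homotopic to the composite of the degree one collapse $B\to S^{(d-3)k}$ and a based map $S^{(d-3)k}\to\wBDiff(D^d,\partial)$.
\item $Z_k(E^\Gamma)=\pm[\Gamma]$.
\end{enumerate}
\end{Thm}

This implies Theorem~\ref{thm:main}. Indeed, by naturality $Z_k$ takes the value $\pm[\Gamma]$ on the homotopy class given by (1), and the classes $[\Gamma]$ span $\calA_k^\even$.

\subsection{Passing to a bundle over a sphere}\label{ss:sphere}

\begin{Lem}\label{lem:proper}
If $J\neq\{1,\ldots,n\}$, then $E_J$ is concordant to the product bundle.
\end{Lem}
\begin{proof}
Suppose $J\neq\emptyset$. As $\Gamma$ is connected, it has an edge $ij$ with $i\in J$ and $j\notin J$. The $i$-th surgery is null in the corresponding set $U_m^i$, which misses $V_l$ for all $l\in J-\{i\}$. So $E_J$ is concordant to $E_{J-\{i\}}$, and we conclude by induction.
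\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(1)]
Let $F_j\subset(S^{d-3})^k$ be the subset where the $j$-th coordinate is the basepoint. Over $F_j$, one surgery of type II can be omitted by Proposition~\ref{prop:Y}(2). So $E^\Gamma|_{F_j}$ is concordant to the product by Lemma~\ref{lem:proper}. Since $B$ is connected, it follows that $E^\Gamma$ is a framed disk bundle. Its classifying map $c$ is homotopic on each $F_j$ to the constant map to the basepoint $*$.

Put $A_j=F_1\cup\cdots\cup F_j$, and suppose inductively that $c$ maps $A_{j-1}$ to $*$. The projection $p_j\colon B\to F_j$ fixes $F_j$ and maps $A_{j-1}$ into itself, so $c=c\circ p_j$ on $A_j$. The map $c\circ p_j$ is null-homotopic, because $c|_{F_j}$ is. By the homotopy extension property, we may therefore deform $c$ so that it maps $A_j$ to $*$. After $k$ steps, $c$ factors through $B/A_k=S^{(d-3)k}$.
\end{proof}

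%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the invariant}\label{s:computation}

\subsection{Local propagators}

Let $E_i\to K_i$ be the result of the $i$-th surgery alone. It is a framed disk bundle by Proposition~\ref{prop:Y}(1). For $j\neq i$ we have $V_i^1\times V_j\subset E_i\bC_2$. So a propagator for $E_i$ gives a form on $V_i^1\times V_j^0$, and hence a form near $V_i^1\times\partial V_j^1$ in $V_i^1\times V_j^1$. The same applies with the two factors exchanged.

\begin{Prop}[Proof in \S\ref{s:local}]\label{prop:local}
\leavevmode
\begin{enumerate}
\item Each $E_i$ has a symmetric propagator $\omega_i$ that equals $\omega_0$ wherever both points lie outside a certain compact subset of $\Int V_i^1$.
\item For $i\neq j$, there is a closed $(d-1)$-form $\omega_{ij}$ on $V_i^1\times V_j^1$ that equals $\omega_i$ near $V_i^1\times\partial V_j^1$ and equals $\omega_j$ near $\partial V_i^1\times V_j^1$.
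\end{enumerate}
\end{Prop}

We choose $\omega_{ij}$ for $i<j$, and define $\omega_{ji}$ by exchanging the factors. For a point $(x_1,x_2)$ of $E_J\bC_2$, let $S$ be the set of $i\in J$ such that $x_1$ or $x_2$ lies in $V_i^1$. Put
\begin{equation}\label{eq:omegaJ}
 \omega_J=\begin{cases}
 \omega_0 & \text{if }S=\emptyset,\\
 \omega_i & \text{if }S=\{i\},\\
 \omega_{ij} & \text{if }S=\{i,j\},\ i\neq j,\ x_1\in V_i^1,\ x_2\in V_j^1.
 \end{cases}
\end{equation}
By Proposition~\ref{prop:local}, these forms agree near the frontiers of their domains. So $\omega_J$ is smooth and closed. The third case does not occur on $\partial^vE_J\bC_2$, so $\omega_J$ is a symmetric propagator for $E_J$.

For the same reason, the forms $\omega_{ij},\omega_i,\omega_j,\omega_0$ on
\[ V_i^1\times V_j^1,\quad V_i^1\times V_j^0,\quad V_i^0\times V_j^1,\quad V_i^0\times V_j^0 \]
respectively define a closed form $\Omega_{ij}$ on $M_i\times M_j$.

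\begin{Lem}\label{lem:Omega}
The class $[\Omega_{ij}]$ lies in $R_i\otimes R_j$. Its image in $\rH^*(V_i)\otimes\rH^*(V_j)$ is $\pm\beta_\ell^i\otimes\beta_m^j$ if $\Gamma$ has an edge $ij$, with leaves $b_\ell^i$ and $b_m^j$. The image is zero if there is no such edge.
\end{Lem}
\begin{proof}
The forms $\omega_j$ and $\omega_0$ define a closed form on $(\bC_1-V_j)\times M_j$, whose pullback to $V_i^0\times M_j$ is the restriction of $\Omega_{ij}$. By the boundary condition for propagators, this form vanishes on $\{x\}\times M_j$ when $x$ is on the sphere at infinity. Since $\bC_1-V_j$ is connected, it is exact on $\{x\}\times M_j$ for every $x$. Hence its class on $V_i\times M_j$ lies in $\rH^*(V_i)\otimes H^*(M_j)$. This says that $[\Omega_{ij}]\in R_i\otimes H^*(M_j)$. In the same way $[\Omega_{ij}]\in H^*(M_i)\otimes R_j$, and the intersection of these two subspaces is $R_i\otimes R_j$.

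The image is the class of $\omega_0$ on $V_i\times V_j$. Its value on a product of two leaves is the Gauss linking integral, which is given by Lemma~\ref{lem:link}(2).
\end{proof}

\subsection{Evaluation of the integrals}

For $\Gamma'\in\calL_k$ and a permutation $f\in\mathfrak{S}_n$, put
\[ \langle\Gamma',f\rangle=\int_{M_1\times\cdots\times M_n}\ \bigwedge_{ab:\text{ edge of }\Gamma'}\Omega_{f(a)f(b)}. \]
The factors have odd degree and are taken in the order of the edges. On this product we have $\Omega_{ij}=\Omega_{ji}$.

\begin{Lem}\label{lem:alternating}
For every $\Gamma'\in\calL_k$,
\[ \sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}\int_{E_J\bC_n}\omega_J(\Gamma')=\sum_{f\in\mathfrak{S}_n}\langle\Gamma',f\rangle. \]
\end{Lem}
\begin{proof}
Write $J(i)=1$ for $i\in J$ and $J(i)=0$ otherwise. The bundle $E_J$ is the union of $n+1$ pieces: the pullbacks of $V_i^{J(i)}$ for $1\leq i\leq n$, and the remainder, which we number $\infty$. Up to a set of measure zero, $E_J\bC_n$ is a disjoint union of regions indexed by the maps $f\colon\{1,\ldots,n\}\to\{1,\ldots,n,\infty\}$, where the $a$-th point lies in the piece $f(a)$.

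Suppose that $f$ omits some $i\neq\infty$. By (\ref{eq:omegaJ}), neither the region nor the integrand depends on whether $i\in J$. So the terms for this $f$ cancel in pairs.

Otherwise $f$ is a permutation, and the region is $\prod_iV_i^{J(i)}$. It has the product orientation, because the fibers have even dimension. The sum of these regions with the signs $(-1)^{n-|J|}$ is $\prod_i(V_i^1-V_i^0)=\prod_iM_i$, and the integrands combine to that of $\langle\Gamma',f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(2)]
By Lemma~\ref{lem:proper}, $Z_k(E_J)=0$ for every proper subset $J$. So (\ref{eq:Z}) and Lemma~\ref{lem:alternating} give
\begin{equation}\label{eq:sum}
 (2k)!\,(3k)!\,Z_k(E^\Gamma)=\sum_{\Gamma'\in\calL_k}\sum_{f\in\mathfrak{S}_n}\langle\Gamma',f\rangle[\Gamma'].
\end{equation}
In $\langle\Gamma',f\rangle$, expand each class $[\Omega_{ij}]\in R_i\otimes R_j$ as a sum of tensors. As $\Gamma'$ is trivalent, each term has exactly three factors from each $R_i$. By Proposition~\ref{prop:Y}(3), the integral depends only on the images of the classes $[\Omega_{ij}]$ described in Lemma~\ref{lem:Omega}.

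It follows that $\langle\Gamma',f\rangle=0$ unless $f$ maps every edge of $\Gamma'$ to an edge of $\Gamma$. In that case $f$ is an isomorphism $\Gamma'\to\Gamma$, because both graphs have $3k$ edges and no multiple edges. Reordering the factors then gives $\langle\Gamma',f\rangle=\sgn(f)\langle\Gamma,\mathrm{id}\rangle$. In $\langle\Gamma,\mathrm{id}\rangle$ each $\beta_\ell^i$ occurs exactly once, so $\langle\Gamma,\mathrm{id}\rangle=\pm1$ by Proposition~\ref{prop:Y}(3).

By (\ref{eq:sign}), each pair $(\Gamma',f)$ with $f$ an isomorphism contributes $\langle\Gamma,\mathrm{id}\rangle[\Gamma]$ to (\ref{eq:sum}). These pairs correspond to the $(2k)!\,(3k)!$ numberings of the vertices and edges of $\Gamma$. Hence $Z_k(E^\Gamma)=\pm[\Gamma]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The surgery at a vertex: Proof of Proposition~\ref{prop:Y}}\label{s:Y}

We treat the standard Y-graph in \S\S\ref{ss:motion}--\ref{ss:triple}, and a general one in \S\ref{ss:transport}.

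\subsection{The surgery defined by a moving ball}\label{ss:motion}

Write the points of $\R^d$ as $(x,h)\in\R^{d-1}\times\R$. Let $Q\subset\R^{d-1}$ be a closed round ball about $0$, and let $N\subset\R^{d-1}$ be a compact $(d-1)$-dimensional submanifold containing $Q$ in its interior. Put
\[ I=[-\varepsilon,\varepsilon],\qquad V(N)=(N-\Int Q)\times I. \]
Let $w\colon K\times I\to\Int N$ be a smooth map that is $0$ near $K\times\partial I$. We regard it as a family of loops $w_t$, $t\in K$. Choose a smooth function $\rho\colon K\times I\to(0,1]$, equal to $1$ near $K\times\partial I$, such that $\rho Q+w\subset\Int N$ everywhere. Define
\[ \Psi(t,x,h)=\bigl(t,\ \rho(t,h)x+w(t,h),\ h\bigr),\qquad T=\Psi(K\times Q\times I). \]
Thus $T$ is the tube swept out by a ball moving along the loops. Let $V^1$ be the closure of $(K\times N\times I)-T$. We identify a neighborhood of the boundary in $K\times V(N)$ with one in $V^1$, using the identity near $K\times\partial(N\times I)$ and $\Psi$ near $K\times\partial Q\times I$. These two maps agree near $h=\pm\varepsilon$.

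Each fiber of the glued bundle has two Euclidean charts, one outside the surgery and one on $V^1$. The Jacobian of the transition map lies in the group $G$ of upper triangular matrices with positive diagonal entries. Call a frame \emph{triangular} if its matrix lies in $G$; this does not depend on the chart. Since $G$ is convex, a partition of unity gives a triangular framing that agrees with the outer Euclidean framing outside $V^1$ and near $\partial V^1$. This makes $V^1$ a surgery in $V(N)$.

\begin{Lem}\label{lem:motion}
\leavevmode
\begin{enumerate}
\item This surgery is null in $N\times I$.
\item If $N\subset N'$ and $w$ is null-homotopic in $\Int N'$ relative to $K\times\partial I$, then the surgery is null in $V(N')$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The inclusion of $V^1$, together with $\Psi$ on $K\times Q\times I$, identifies the surgery in $N\times I$ with $K\times N\times I$ relative to the boundary. The framing remains triangular under this identification. The linear homotopy deforms it to the Euclidean framing relative to the boundary.

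(2) Apply the construction to $N'$ and a smooth null-homotopy, over $K\times[0,1]$. The function $\rho$ and the framing are chosen from convex sets, so they can be prescribed at both ends. For $w=0$, $\rho=1$ and the Euclidean framing, we get the product.
\end{proof}

\subsection{The commutator}

Let $Y\subset\R^{d-1}$ be the standard Y-graph, and let $Q$ be a ball concentric with $D_3$ and slightly smaller. Choose regular neighborhoods in $\R^{d-1}$:
\[ N_m\text{ of }Y\cup D_3\cup D_m\quad(m=1,2),\qquad N\subset N_1\cap N_2\text{ of }Y\cup D_3. \]
If $Q$ is close to $D_3$, the neighborhoods are thin, and $\varepsilon$ is small, then
\[ V(N_1)\subset U_1,\qquad V(N_2)\subset U_2,\qquad N\times I\subset U_3. \]
We put $V=V(N)$. It deformation retracts onto $Y$.

For $m=1,2$, let $c_m$ be an arc in $Y\cup D_3$ from $0$ to the point where $b_m$ meets its stem. Let $\gamma$ be the loop that follows $c_1$, goes once around $b_1$, and returns along $c_1$. Since $\dim(K\times I)=\dim b_2$, there is a map $s\colon K\times I\to b_2$ of degree one that takes $K\times\partial I$ to the end of $c_2$. Put $\sigma_t=c_2\,s_t\,c_2^{-1}$. We use the surgery defined by
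\begin{equation}\label{eq:commutator}
 w_t=\gamma\,\sigma_t\,\gamma^{-1}\sigma_t^{-1}\qquad(t\in K),
\end{equation}
parametrized so as to be smooth and stationary near the ends of each segment.

The loop $\gamma$ contracts across $D_1$, and the family $\sigma$ contracts across $D_2$. So $w$ is null-homotopic in $\Int N_1$ and in $\Int N_2$, and Lemma~\ref{lem:motion} gives Proposition~\ref{prop:Y}(1). For type II the leaf $b_2$ is simply connected, so each single loop $\sigma_t$, and hence $w_t$, contracts in $\Int N$. This gives Proposition~\ref{prop:Y}(2).

\subsection{The triple product}\label{ss:triple}

We prove Proposition~\ref{prop:Y}(3). Concatenating families of loops adds the induced maps on relative cohomology, and reversing them changes the sign. So (\ref{eq:commutator}) gives
\begin{equation}\label{eq:w}
 w^*=0\colon H^*(\Int N,\{0\})\to H^*(K\times I,K\times\partial I).
\end{equation}

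For $m=1,2$, represent $\beta_m$ by a closed form on $N$, namely a Thom form of the normal disk to $b_m$ at a point away from the stem. These two forms vanish on $Q$ and have disjoint supports. Moreover, $\gamma$ misses the support of $\beta_2$, and the loops $\sigma_t$ miss the support of $\beta_1$. Represent $\beta_3$ by $\alpha(x)$, the pullback of a unit volume form on $S^{d-2}$ by $x\mapsto x/|x|$.

\subsubsection*{Step 1: Lifting $\beta_1$ and $\beta_2$}
The tube $T$ deformation retracts onto its core $\{(t,w(t,h),h)\}$, compatibly with its ends $h=\pm\varepsilon$. By (\ref{eq:w}), we have $\beta_m|_T=d\theta_m$ for a form $\theta_m$ vanishing near the ends. Extend $\theta_m$ to a form on $K\times N\times I$ vanishing near the boundary. Then
\[ u_m=\beta_m-d\theta_m\qquad(m=1,2) \]
vanishes on $T$ and equals $\beta_m$ near the boundary of $K\times N\times I$. So $u_m$ on $V^1$ and $\beta_m$ on $V^0$ form a closed form on $M$, which we also denote by $u_m$.

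\subsubsection*{Step 2: Lifting $\beta_3$}
Compare $\alpha(x)$ on $V^0$ with $\alpha(x-w(t,h))$ on $V^1$. Their pullbacks agree on every face of $K\times\partial V$ except $K\times\partial N\times I$. On that face, their difference is the pullback by $w\times\mathrm{id}$ of the closed form
\[ \alpha(x-y)-\alpha(x),\qquad (y,x)\in\Int N\times\partial N, \]
which vanishes on $\{0\}\times\partial N$. By (\ref{eq:w}) and the K\"unneth formula, the difference is exact relative to the boundary of that face. So the two forms are cohomologous on $K\times\partial V$. Hence $\beta_3$ extends from $V^0$ to a closed form $u_3$ on $M$. Together with Step 1, this shows that $R\to\rH^*(V)$ is onto.

\subsubsection*{Step 3: Independence of the lifts}
Let $v_1,v_2,v_3\in R$, and suppose that $v_3$ restricts to zero on $V^0$. So does $v_1v_2$, because $V$ is homotopy equivalent to a wedge of spheres. Thus $v_1v_2$ and $v_3$ both come from $H^*(M,V^0)=H_c^*(\Int V^1)$. Now $\Int V^1$ is an open subset of $K\times\R^d$, so the integral of their product can be computed in $H_c^*(K\times\R^d)$. All products vanish in this ring, since it is zero in degrees below $d$ and $\dim K<d$. Hence $\int_Mv_1v_2v_3=0$.

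\subsubsection*{Step 4: The value}
On $V^0$ we have $u_1u_2=\beta_1\beta_2=0$. On $K\times N\times I$ we have
\[ u_1u_2=d\xi,\qquad \xi=u_1\theta_2-\theta_1\beta_2, \]
where $\theta_1$ is a function. The form $\xi$ vanishes near the boundary of $K\times N\times I$. On $T$ it is closed and equals $-\theta_1\beta_2$. By Stokes' theorem,
\[ \int_Mu_1u_2u_3=\pm\int_{K\times\partial Q\times I}\Psi^*\xi\wedge\alpha=\pm\int_{\text{core of }T}\theta_1\beta_2. \]
The second equality holds because $\int_{\partial Q}\alpha=\pm1$ and because $\Psi^*\xi$ is cohomologous on $K\times Q\times I$, relative to the ends, to the pullback of its restriction to $K\times\{0\}\times I$.

Along the core, $\theta_1$ is the integral of $\beta_1$ over the part of $w_t$ already traversed. It is therefore $1$ during $\sigma_t$ and $0$ during $\sigma_t^{-1}$. The form $\beta_2$ vanishes during $\gamma$ and $\gamma^{-1}$. So the last integral is $\pm\int_{b_2}\beta_2=\pm1$.

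\subsection{General Y-graphs}\label{ss:transport}

Let $\varphi$ be an orientation preserving diffeomorphism of $\R^d$. Composing the boundary identification with $\varphi$ turns a surgery $V^1$ in $V$ into a surgery in $\varphi(V)$, except that near the boundary the framing has to be multiplied by the matrix $g=(d\varphi)^{-1}\colon\R^d\to GL_d^+(\R)$. Choose a smooth map $r\colon V^1\to\R^d$ that agrees near the boundary with the projection $K\times V\to V$, and multiply the framing everywhere by $g\circ r$.

Suppose that a surgery over $K\times[0,1]$ shows $V^1$ to be null in $U$. Since $\R^d$ is a vector space, $r$ extends over this surgery so as to be the projection near the fiberwise boundary, on the product end, and outside $V^1$ on the other end. The same correction of the framing then shows that the new surgery is null in $\varphi(U)$. So properties (1) and (2) pass from $Y$ to $\varphi(Y)$. Property (3) does not involve the framing. This proves Proposition~\ref{prop:Y}. \qed

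%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locality of propagators: Proof of Proposition~\ref{prop:local}}\label{s:local}

\subsection{Pairs of points in the complement}

For an open set $W\subset S^d$ containing $\infty$, let $\bC_2(W)\subset\bC_2$ be the preimage of $W\times W$, and put
\[ \partial\bC_2(W)=\bC_2(W)\cap\partial\bC_2,\qquad \calH(W)=H_*(\bC_2(W),\partial\bC_2(W)). \]
The blow-down $\bC_2(W)\to W\times W$ is proper and onto, and it is a homeomorphism over the complement of $(W\vee W)\cup\Delta_W$, where $\infty$ is the basepoint. It therefore identifies $\bC_2(W)/\partial\bC_2(W)$ with $(W\wedge W)/\Delta_W$. The homology sequence of the pair $(W\wedge W,\Delta_W)$ becomes an exact sequence
\begin{equation}\label{eq:exact}
 \rH_*(W)^{\otimes2}\longrightarrow\calH(W)\stackrel{\delta}{\longrightarrow}\rH_*(W)\stackrel{\Delta_*}{\longrightarrow}\rH_*(W)^{\otimes2},
\end{equation}
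natural for inclusions, where $\delta$ has degree $-1$. If $W$ is connected, the reduced diagonal $\Delta_*$ vanishes on the class of any sphere of positive dimension.

Fix a vertex $i$ and drop it from the notation. Let $P\supset Y$ be obtained from $V$ by removing a thin open collar of the boundary, over which $V^1$ is identified with $V^0$. Put
\[ W=S^d-P,\qquad W_m=S^d-U_m\subset W\quad(m=1,2,3). \]

\begin{Lem}\label{lem:quadratic}
The map $\calH(W_1)\oplus\calH(W_2)\oplus\calH(W_3)\to\calH(W)$ is onto.
\end{Lem}
\begin{proof}
By Alexander duality, the sets $W$ and $W_m$ are connected, and the meridians $a_1,a_2,a_3$ form a basis of $\rH_*(W)$. They are spheres of positive dimension, and by the choices in \S\ref{ss:bundle} we have $a_\ell\subset W_m$ whenever $\ell\neq m$.

By (\ref{eq:exact}) for $W_m$ with $m\neq\ell$, the class $[a_\ell]$ lies in $\delta(\calH(W_m))$. So, modulo the image of our map, every element of $\calH(W)$ is killed by $\delta$. It then comes from a combination of the classes $[a_\ell]\otimes[a_{\ell'}]$. Such a class comes from $W_m$ for any $m\notin\{\ell,\ell'\}$, and there is such an $m$ because there are three leaves.
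\end{proof}

\subsection{One surgery}\label{ss:one}

We prove Proposition~\ref{prop:local}(1), keeping the notation above. Let $\omega$ be any propagator for $E=E_i$. Over $W$ the bundle and its framing are standard. Hence $K\times\bC_2(W)$ is an open subset of $E\bC_2$, and we have a class
\[ o=[\omega-\omega_0]\in H^{d-1}\bigl(K\times\bC_2(W),\,K\times\partial\bC_2(W)\bigr). \]

We claim that $o$ vanishes when $W$ is replaced by $W_m$. By the Brunnian property, there is a framed disk bundle over $K\times[0,1]$, standard over $W_m$, whose ends are $E$ and the product. Choose a propagator $\widetilde\omega$ for it. Then $\widetilde\omega-\omega_0$ defines a relative class on $K\times[0,1]\times\bC_2(W_m)$. By the second assertion of Lemma~\ref{lem:propagator}, this class is the restriction of $o$ at one end and is zero at the other. This proves the claim.

By Lemma~\ref{lem:quadratic} and the K\"unneth formula, the claim implies $o=0$. Thus $\omega-\omega_0=d\mu$ on $K\times\bC_2(W)$, where $\mu$ vanishes on $K\times\partial\bC_2(W)$. Choose a smooth function $\chi$ on $S^d$ that is $0$ near $P$ and $1$ near $S^d-\Int V$. Then
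\[ \omega-d\bigl(\chi(x_1)\chi(x_2)\mu\bigr) \]
is a propagator for $E$, and it equals $\omega_0$ wherever $\chi=1$ near both points. Its symmetrization is the required form $\omega_i$. \qed

\subsection{Two surgeries}\label{ss:two}

We prove Proposition~\ref{prop:local}(2). The restriction $H^*(M_i)\to H^*(V_i^0)$ is onto. Indeed, its image is a subring, which contains $\rH^*(V_i)$ by Proposition~\ref{prop:Y}(3) and contains $H^*(K_i)$ because $M_i$ fibers over $K_i$. Hence $H^*(M_i,V_i^0)\to H^*(M_i)$ is injective. Put
\[ L=(M_i\times V_j^0)\cup(V_i^0\times M_j). \]
By the K\"unneth formula, $H^*(M_i\times M_j,L)\to H^*(M_i\times M_j)$ is the tensor product of two such injections. So it is injective, and every cohomology class on $L$ extends to $M_i\times M_j$.

By (1), the forms $\omega_i,\omega_j,\omega_0$ define a closed form on $L$. Also by (1), $\omega_i$ and $\omega_j$ define a smooth closed form $\eta$ on a collar of the boundary in $V_i^1\times V_j^1$, since both equal $\omega_0$ near $\partial V_i^1\times\partial V_j^1$. These two closed forms agree on
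\[ \partial(V_i^1\times V_j^1)=L\cap(V_i^1\times V_j^1). \]
Since the class on $L$ extends to $M_i\times M_j$, there is a closed form $\eta'$ on $V_i^1\times V_j^1$ such that $\eta-\eta'=d\nu$ on the collar, for some form $\nu$. Let $\kappa$ be a smooth function supported in the collar and equal to $1$ near the boundary. Then $\omega_{ij}=\eta'+d(\kappa\nu)$ is as required. This completes the proof of Proposition~\ref{prop:local}, and hence of Theorem~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
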